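\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tho}{\text{\th}}
\newcommand{\ode}{\bar\delta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\begin{center}
{\large\bf A Short Proof that Weyl's Neutrino Equation and Maxwell's Equations\\[3pt]
Violate Huygens' Principle on Petrov type III Space-Times}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} --- McLenaghan and Sasse showed, by means of a five-index necessary
condition and Gr\"obner basis computations, that Huygens' principle fails for Weyl's and
Maxwell's equations on every space-time of Petrov type III. We give a proof that is carried
out by hand and uses only the classical two-index and four-index conditions. One argument
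covers both equations, and also the conformally invariant scalar wave equation.

\medskip
{\sc R\'esum\'e.} --- McLenaghan et Sasse ont montr\'e, \`a l'aide d'une condition \`a cinq
indices et de bases de Gr\"obner, que le principe de Huygens est en d\'efaut pour les
\'equations de Weyl et de Maxwell sur tout espace-temps de type III de Petrov. Nous en donnons
une preuve sans ordinateur, fond\'ee sur les seules conditions classiques \`a deux et \`a
quatre indices. Elle vaut aussi pour l'\'equation des ondes scalaires invariante conforme.
\end{quote}

\section{Introduction}

We are concerned with the conformally invariant scalar wave equation, Weyl's neutrino
equation and the source-free Maxwell equations,
\begin{gather}
\Box u+\tfrac16Ru=0,\label{scalar}\\
\nabla^{AA'}\varphi_A=0,\label{weyl}\\
\nabla^{AA'}\varphi_{AB}=0,\label{maxwell}
\end{gather}
on a smooth four-dimensional space-time. We use the Newman--Penrose (NP) spin coefficients
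\cite{NP} and the weighted operators $\tho,\eth,\eth',\tho'$ of Geroch, Held and Penrose
\cite{GHP}, with the conventions of \cite[Ch.~4]{PR}. The argument is local, and we pass to
smaller open sets when convenient.

One of these equations satisfies \emph{Huygens' principle} if, in every Cauchy problem, the
value of the solution at a point is determined by the data arbitrarily near the set where the
past null conoid of that point meets the initial surface \cite{Had,W78}. This property is
preserved by conformal changes of the metric. Hadamard's problem asks for the conformal
classes that have it.

The principle holds on conformally flat space-times and on those conformal to a plane wave
\cite{G65,Ku,W79}. In Petrov type N there are no further examples \cite{CM86,AW}, and in type
D there are none at all \cite{CM87,W89,MW}. Type III was settled for (\ref{weyl}) and
(\ref{maxwell}) by McLenaghan and Sasse \cite{MS,Sa}, and for (\ref{scalar}) by Czapor,
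McLenaghan and Sasse \cite{CMS}. Our purpose is to give a simpler proof of their results.

\medskip
{\bf Theorem 1.} {\it On a space-time of Petrov type III, neither Weyl's equation
(\ref{weyl}) nor Maxwell's equations (\ref{maxwell}) satisfy Huygens' principle. The same is
true of the scalar equation (\ref{scalar}).}

\section{Previous results}

In type III the Weyl spinor $\Psi_{ABCD}$ has a triple principal spinor $o^A$ and a simple
one $\iota^A$. We take these as our dyad, with $o_A\iota^A=1$, so that
\begin{equation}\label{III}
\Psi_0=\Psi_1=\Psi_2=\Psi_4=0,\qquad \psi:=\Psi_3\neq0 .
\end{equation}
Carminati and McLenaghan \cite{CM88} proved two facts about a type III space-time on which
one of the three equations satisfies Huygens' principle. First, the metric can be rescaled so
that
\begin{equation}\label{gauge}
\kappa=\sigma=\rho=\tau=0,\qquad \Phi_{00}=\Phi_{01}=\Phi_{02}=\Lambda=0,\qquad \tho\psi=0 .
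\end{equation}
Second, in a dyad with $\psi$ constant, none of $\alpha,\beta,\pi$ can vanish identically.

The proof in \cite{MS} starts from these two facts. It brings in the five-index condition of
Alvarez and W\"unsch \cite{AW}, converts it to dyad form by computer, and excludes the
resulting polynomial systems and their special cases by Gr\"obner bases. It is written out for
Maxwell's equations; for Weyl's equation it refers to \cite{Sa}. The proof in \cite{CMS} is of
the same kind, with the six-index condition of Rinke and W\"unsch in place of the five-index
one.

None of these results is assumed below. Steps 1 and 2 of our proof recover (\ref{gauge}), and
Step 6 recovers the case $\alpha=\beta=\pi=0$ of the second fact; these statements belong to
\cite{CM88}. The equations of Step 3 occur in NP form in \cite{MS,CMS}. The new part is
Steps 4 and 5, which show that those equations already force $\alpha=\beta=\pi=0$. They replace
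both the higher-order conditions and the elimination.

\section{Necessary conditions}

Put $S_{ABCA'}=\nabla^D{}_{A'}\Psi_{ABCD}$. For an arbitrary spinor $\xi^A$, always contracted
\emph{after} any differentiation, write
\begin{gather*}
\Psi=\Psi_{ABCD}\xi^A\xi^B\xi^C\xi^D,\qquad P_K=\Psi_{KBCD}\xi^B\xi^C\xi^D,\qquad
S_{A'}=S_{ABCA'}\xi^A\xi^B\xi^C,\\
N=\xi^A\bar\xi^{A'}\nabla_{AA'},\qquad M_{B'A'}=\xi^B\nabla_{BB'}S_{A'},
\end{gather*}
and
\begin{align*}
I_1&=\nabla_a\Psi\,\nabla^a\bar\Psi,& I_2&=|\bar\xi^{A'}S_{A'}|^2,& I_3&=(NP^K)\bar S_K,\\
I_4&=\bar P^{K'}NS_{K'},& I_5&=\bar P^{K'}\bar\xi^{A'}M_{K'A'},&
I_6&=P^K\bar P^{K'}\xi^A\bar\xi^{A'}\Phi_{AKA'K'} .
\end{align*}
Besides conformal invariance, we use only the following classical fact about Huygens'
principle \cite{G52,W70,GW,W78,W79}. We quote it in the spinor form of \cite{CM86,MW}, which is
reproduced in \cite[\S3]{MS}. {\it If (\ref{scalar}), (\ref{weyl}) or (\ref{maxwell}) satisfies
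Huygens' principle, then}
\begin{gather}
\nabla^C{}_{A'}S_{ABCB'}+\Phi^{CD}{}_{A'B'}\Psi_{ABCD}=0,\tag{III}\\
k_1I_1-2(8k_1-k_2)I_2+2\re(k_2I_3-k_2I_4+4k_1I_5)+2(k_2-4k_1)I_6
-2(4k_1+k_2)\Lambda|\Psi|^2=0\tag{V}
\end{gather}
{\it for all $\xi^A$, where $(k_1,k_2)=(3,4)$, $(8,13)$, $(5,16)$ respectively.}

Set $b=k_2/(4k_1-k_2)$. Its values are $\frac12$, $\frac{13}{19}$ and $4$, and we shall only
need that
\[ b>0 . \]
With $J=I_5-I_4$, condition V divided by $4k_1-k_2$ is
\begin{equation}\label{V}
\tfrac14(1+b)I_1-(4+2b)I_2+2\re\big(bI_3+I_4+(1+b)J\big)-2I_6-(2+4b)\Lambda|\Psi|^2=0 .
\end{equation}

We now express both conditions in the dyad (\ref{III}). To each tetrad direction $d$ attach
the following operator and spin coefficients:
\[
\begin{array}{c|c|ccccc}
d&\nabla_d&\Theta&K&\Pi&\tilde K&\tilde\Pi\\ \hline
D&\nabla_{00'}&\tho&\kappa&\pi&\bar\kappa&\bar\pi\\
\delta&\nabla_{01'}&\eth&\sigma&\mu&\bar\rho&\bar\lambda\\
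\ode&\nabla_{10'}&\eth'&\rho&\lambda&\bar\sigma&\bar\mu\\
\Delta&\nabla_{11'}&\tho'&\tau&\nu&\bar\tau&\bar\nu
\end{array}
\]
Take $\xi^A=o^A+x\iota^A$. Then $\Psi=4\psi x^3$, $P_0=\psi x^3$, $P_1=3\psi x^2$, and
\begin{equation}\label{dP}
\begin{gathered}
\nabla_dP_0=6K\psi x^2+(\Theta\psi)x^3,\qquad
\nabla_dP_1=6K\psi x+3(\Theta\psi)x^2-4\Pi\psi x^3,\\
\nabla_d\Psi=12K\psi x^2+4(\Theta\psi)x^3-4\Pi\psi x^4 .
\end{gathered}
\end{equation}
Introduce the abbreviations
\[
p=2\rho-\tho\psi/\psi,\qquad f=\eth\psi,\qquad Y=\eth'\psi,\qquad X=Y+4\pi\psi,\qquad
T=\tho'\psi+4\mu\psi .
\]
Since $S_{A'}=\nabla_{1A'}P_0-\nabla_{0A'}P_1$, we have
\begin{equation}\label{S}
S_{0'}=-6\kappa\psi x+3p\psi x^2+Xx^3,\qquad
S_{1'}=-6\sigma\psi x+3(2\tau\psi-f)x^2+Tx^3 .
\end{equation}
Writing $S_{A'}=\sum_j\binom3jS_{jA'}x^j$, the components of $\nabla_dS$ are
\begin{equation}\label{dS}
\begin{aligned}
(\nabla_dS)_{j0'}&=\Theta S_{j0'}+(3-j)KS_{j+1,0'}-j\Pi S_{j-1,0'}+\tilde KS_{j1'},\\
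(\nabla_dS)_{j1'}&=\Theta S_{j1'}+(3-j)KS_{j+1,1'}-j\Pi S_{j-1,1'}-\tilde\Pi S_{j0'} .
\end{aligned}
\end{equation}
With $i=A'+B'\in\{0,1,2\}$, condition III contains the equations
\begin{align}
(\nabla_{0A'}S)_{2B'}&=(\nabla_{1A'}S)_{1B'}+\Phi_{0i}\psi,\label{B1}\\
(\nabla_{0A'}S)_{3B'}&=(\nabla_{1A'}S)_{2B'}-2\Phi_{1i}\psi.\label{B2}
\end{align}
Finally, $N=\nabla_D+x\nabla_{\ode}+\bar x\nabla_\delta+x\bar x\nabla_\Delta$ and
$M_{B'A'}=(\nabla_{0B'}+x\nabla_{1B'})S_{A'}$, so that $NS_{A'}=M_{0'A'}+\bar xM_{1'A'}$. The
terms of (\ref{V}) are
\begin{equation}\label{I}
\begin{aligned}
I_1&=2\re\big(\nabla_D\Psi\,\overline{\nabla_\Delta\Psi}\big)-|\nabla_\delta\Psi|^2
      -|\nabla_{\ode}\Psi|^2,& I_2&=|S_{0'}+\bar xS_{1'}|^2,\\
I_3&=NP_1\,\overline{S_{0'}}-NP_0\,\overline{S_{1'}},&
I_4&=\bar\psi\,(3\bar x^2NS_{0'}-\bar x^3NS_{1'}),\\
I_6&=|\psi|^2\textstyle\sum_{i,j}n_in_j\Phi_{ij}x^{i+2}\bar x^{j+2},&
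J&=4\bar\psi\bar x^3(M_{0'1'}-M_{1'0'}),
\end{aligned}
\end{equation}
where $(n_0,n_1,n_2)=(3,2,-1)$. Thus (\ref{V}) is a polynomial identity in $x$ and $\bar x$. We
denote by $V_{ij}$ the coefficient of $x^i\bar x^j$ on its left side.

\section{Proof of Theorem 1}

Suppose that Huygens' principle holds for one of the three equations on a type III
space-time. The Ricci identities, Bianchi identities and commutators quoted below are the
standard ones \cite[\S\S4.11--4.12]{PR}, with vanishing terms omitted.

\step{Step 1. $\kappa=\sigma=0$ and $p=\rho=\bar\rho$.}
Consider the terms of (\ref{V}) that are free of $x$. By (\ref{S}) and (\ref{dS}), the part of
$M_{B'A'}$ free of $x$ is $-6\psi q_{A'}q_{B'}$, where $(q_{0'},q_{1'})=(\kappa,\sigma)$. This is
symmetric, so $J$ does not contribute. All the other terms except $I_4$ are divisible by $x$.
Hence
\[
-6|\psi|^2(\kappa+\sigma\bar x)(3\kappa\bar x^2-\sigma\bar x^3)=0,
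\]
and $\kappa=\sigma=0$.

Now (\ref{dS}) gives $(\nabla_{\ode}S)_{10'}=2\rho p\psi$, and (\ref{B1}) gives
$(\nabla_DS)_{20'}=(2\rho p+\Phi_{00})\psi$. So the coefficients of $x^2$ in $NS_{0'}$ and $NP_1$ are
$3(4\rho p+\Phi_{00})\psi$ and $3(4\rho-p)\psi$. The coefficients of $x^2\bar x^2$ in
$I_1,I_2,I_3,I_4,J,I_6$ are therefore $9|\psi|^2$ times
\[
-16|\rho|^2,\qquad |p|^2,\qquad (4\rho-p)\bar p,\qquad 4\rho p+\Phi_{00},\qquad 0,\qquad\Phi_{00}.
\]
It follows that
\[
V_{22}=-36|\psi|^2\big(|p-\bar\rho|^2+b\,|p-\rho|^2\big),
\]
and so $p=\rho=\bar\rho$.

\step{Step 2. Choice of the conformal factor.}
The Ricci identities now include
\begin{equation}\label{ricci}
\begin{gathered}
\tho\rho=\rho^2+\Phi_{00},\qquad \eth\rho=\Phi_{01},\qquad \tho\tau=\rho(\tau+\bar\pi)+\Phi_{01},\\
\eth\tau=\tau^2+\rho\bar\lambda+\Phi_{02},\qquad
\eth'\tau=\tho'\rho+\rho\bar\mu+|\tau|^2+2\Lambda .
\end{gathered}
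\end{equation}
Hence $\tho\tau-\eth\rho=\rho(\tau+\bar\pi)$ and $\eth\bar\tau-\eth'\tau=\rho(\mu-\bar\mu)$. On
unweighted functions the commutators are $[\tho,\eth]=\rho\,\eth+\bar\pi\tho$ and
$[\eth,\eth']=(\mu-\bar\mu)\tho$. Thus $D,\delta,\ode$ are tangent to a foliation by null
hypersurfaces, and the integrability conditions of the system $D\theta=\rho$,
$\delta\theta=\tau$, $\ode\theta=\bar\tau$ are satisfied. Take a real solution $\theta$ and
multiply the metric by $e^{2\theta}$. The new $\rho$ and $\tau$ are multiples of $\rho-D\theta$
and $\tau-\delta\theta$, so they vanish. Huygens' principle holds for the new metric, so Step 1
applies to it and gives $\tho\psi=0$. Together with (\ref{ricci}), this proves (\ref{gauge}).

Put $c=\Phi_{11}$. Three of the Bianchi identities read
\[
\tho c=0,\qquad \tho\Phi_{21}=2\pi c+\tho\psi,\qquad \tho\Phi_{12}=2\bar\pi c+\eth c ,
\]
so $\tho c=\eth c=\eth'c=0$. The commutators on weighted scalars show that $\eth$ and $\eth'$
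preserve the kernel of $\tho$, and that
\begin{equation}\label{comm}
(\eth\eth'-\eth'\eth)\eta=2nc\,\eta\qquad
\text{if $\tho\eta=0$ and $\eta$ has spin weight $-n$.}
\end{equation}
The spin weights of $f,\psi,X,Y$ are $0,-1,-2,-2$.

\step{Step 3. The equations on a null hypersurface.}
We now have $S_{0'}=Xx^3$ and $S_{1'}=-3fx^2+Tx^3$. By (\ref{dS}), the only components of
$\nabla_dS$ that can be nonzero are $(\nabla_dS)_{21'}=-\Theta f$, $(\nabla_dS)_{30'}=\Theta X$ and
$(\nabla_dS)_{31'}$. Put
\[ h=\eth'f,\qquad U=\eth'X,\qquad W=(4+3b)X+bY . \]
Equations (\ref{B1}) and (\ref{B2}) give $(\nabla_DS)_{31'}=-h-2c\psi$ and
\begin{equation}\label{bach}
\tho f=\tho X=0,\qquad \eth f=0,\qquad \eth X=-2c\psi .
\end{equation}
Consequently
\begin{gather*}
M_{0'0'}=Ux^4,\qquad M_{0'1'}=-(4h+2c\psi)x^3+O(x^4),\\
M_{1'0'}=-2c\psi x^3+O(x^4),\qquad M_{1'1'}=O(x^3).
\end{gather*}
By (\ref{dP}), the terms of lowest total degree in $NP_0$ and $NP_1$ are $Yx^4+fx^3\bar x$ and
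$(4Y-X)x^3+3fx^2\bar x$. The terms of total degree six in (\ref{I}) are then as follows.
\[
\begin{array}{c|ccc}
 &x^4\bar x^2&x^3\bar x^3&x^2\bar x^4\\ \hline
I_1&0&-16(|f|^2+|Y|^2)&0\\
I_2&-3X\bar f&|X|^2+9|f|^2&-3\bar Xf\\
I_3&3Y\bar f&(4Y-X)\bar X+3|f|^2&3\bar Xf\\
I_4&3\bar\psi U&4\bar\psi(h-c\psi)&0\\
J&0&-16\bar\psi h&0\\
I_6&0&4c|\psi|^2&0
\end{array}
\]
The equations $V_{42}=0$ and $V_{33}=0$ become
\begin{gather}
\bar\psi U+\bar fW=0,\label{C}\\
|X|^2+|Y|^2+b|X-Y|^2+(10+4b)|f|^2+(6+8b)\re(\bar\psi h)+4c|\psi|^2=0 .\label{D}
\end{gather}

\step{Step 4. $c=0$.}
We treat the unbarred quantities as polynomials with respect to $\eth$ and compare leading
coefficients. Say that $\eta$ is of \emph{class $n$} if it has spin weight $-n$ and
$\tho\eta=\eth^{n+1}\eta=0$, and put $[\eta]=\eth^n\eta/n!$. By the Leibniz rule, classes add
under multiplication and $[\eta\zeta]=[\eta][\zeta]$. For $\eta$ of class $n$, (\ref{comm}) gives
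\[
\eth^{k+1}\eth'\eta=\eth'\eth^{k+1}\eta+2c\sum_{j=0}^k(n-j)\,\eth^k\eta .
\]
Taking $k=n+1$ and $k=n$, we see that $\eth'\eta$ is of class $n+1$ and that
$[\eth'\eta]=nc[\eta]$. By (\ref{bach}), $\psi$ is of class 1 with $[\psi]=f$, and $X$ is of class
2 with $[X]=-cf$. Hence $[Y]=cf$, and
\[
[W]=-(4+2b)cf,\qquad [\eth'W]=-2(4+2b)c^2f,\qquad [U]=-2c^2f,\qquad [\eth'U]=-6c^3f .
\]

Since $\eth'\bar\psi=\bar f$ and $\eth'\bar f=0$, applying $\eth'$ to (\ref{C}) gives
$\bar\psi\,\eth'U+\bar f(U+\eth'W)=0$. This equation and (\ref{C}) form a linear system with the
nonzero solution $(\bar\psi,\bar f)$, so its determinant vanishes. Therefore
\[
0=\big[\,U(U+\eth'W)-W\eth'U\,\big]=-4(1+b)c^4f^2 .
\]
Suppose that $c\ne0$ on an open set. There $f=0$, and so $U=0$ by (\ref{C}). Then (\ref{comm})
gives $0=\eth U=c(4X-2Y)$ and $\eth Y=2c\psi$. Applying $\eth$ to $Y=2X$, we obtain
$2c\psi=-4c\psi$, which is impossible. Thus $c=0$.

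\step{Step 5. $f=X=Y=0$.}
By (\ref{D}) it is enough to prove that $h=0$. If this fails, we may assume that neither $h$
nor $f$ has a zero. Fix one of the null hypersurfaces. Because $c=0$, the Ricci identities for
$D\alpha$, $D\beta$ and $\delta\alpha$ say that the one-form with components
$\epsilon,\beta,\alpha$ is closed on it. We rescale the dyad so that $\epsilon=\alpha=\beta=0$
there. The commutators of $D,\delta,\ode$ are then multiples of $D$, so there is a function $z$
with $Dz=\ode z=0$ and $\delta z=1$. The quantities in (\ref{C}) and (\ref{D}) are functions of
$z,\bar z$, on which $\eth=\partial_z$ and $\eth'=\partial_{\bar z}$. By (\ref{bach}), $f,h,X,U$
depend on $\bar z$ alone, and $Y_z=h$.

Put $r=\bar\psi/\bar f$ and $m=r_z$. Then $r_{\bar z}=1$, and (\ref{C}) reads $rU+W=0$. Its
$z$-derivative is
\begin{equation}\label{mU}
mU=-bh .
\end{equation}
So $m\neq0$ and $m_z=0$. Also $m_{\bar z}=r_{\bar zz}=0$. Thus $m$ is a nonzero constant. It has
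spin weight 2, so a constant rotation of the dyad makes it real and \emph{negative}. We have
\[
r=\bar z+mz+\text{const},\qquad \psi=f\bar r,\qquad Y=h\bar r+mf .
\]
Put $s=m\bar r-r=(m^2-1)\bar z+\text{const}$ and $e=4+3b-m^2$. Multiplied by $m/b$, the equation
$rU+W=0$ becomes $sh+m^2f+(4+3b)mX/b=0$. Its $\bar z$-derivative is, by (\ref{mU}),
\begin{equation}\label{ode}
s\,h_{\bar z}=(e+1-m^2)\,h .
\end{equation}
In particular $s$ is not identically zero, since otherwise $m^2=1$ and $(3+3b)h=0$.

The real vector field $E=\bar s\,\partial_z+s\,\partial_{\bar z}$ satisfies $Er=(m^2-1)r$. By
(\ref{ode}), $hr$ and $h\bar r$ are therefore eigenfunctions of $E$ with eigenvalue $e$. For the
vector $v=(X,Y,f,rh)$ we obtain
\[
Ev=hw,\qquad E(hw)=e\,hw,\qquad\text{where}\quad w=(-bs/m,\ e\bar r+ms,\ s,\ er).
\]
Equation (\ref{D}) says that $H(v)=0$, where $H$ is the Hermitian form with constant
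coefficients
\[
H(v)=|v_1|^2+|v_2|^2+b|v_1-v_2|^2+(10+4b)|v_3|^2+(6+8b)\re(\bar v_3v_4).
\]
Hence $0=(E-e)E\,H(v)=2|h|^2H(w)$. Now $H(w)$ is a polynomial in $z,\bar z$, so it vanishes on
the whole complex plane.

Since $\im r=(m-1)\im z+\text{const}$, the affine function $r$ is real along a straight line.
Choose a point of this line where $s\neq0$, and put $a=-m>0$. At that point $w$ is real, with
$w_1=bs/a$, $w_3=s$ and $w_4=w_2+as$. Completing squares gives
\[
H(w)=w_1^2+(w_2+3s)^2+b(w_2-w_1+4s)^2+\Big(1+8ab+\frac{6(a-b)^2+2b^2}{a}\Big)s^2>0 .
\]
This contradiction shows that $h=0$.

\step{Step 6. The remaining case.}
Rescale the dyad so that $\psi=1$. The vanishing of $\tho\psi,f,Y,X$ means that
$\epsilon=\beta=\alpha=\pi=0$, and we have $T=2\gamma+4\mu$. Put $\phi=\Phi_{21}$. The Ricci and
Bianchi identities give
\begin{gather}
D\gamma=D\mu=D\lambda=0,\qquad \delta\gamma=\bar\phi,\qquad \ode\gamma=1,\qquad
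\delta\lambda=\ode\mu+\phi-1,\label{R6}\\
D\phi=\ode\phi=0,\qquad
\ode\Phi_{22}=\Delta\phi-T+2\lambda\bar\phi+2(\gamma+\bar\mu)\phi .\label{B6}
\end{gather}
On functions annihilated by $D$ the commutators are
\begin{equation}\label{C6}
[\delta,\ode]=0,\qquad [D,\Delta]=0,\qquad
[\ode,\Delta]=(\bar\mu+\gamma-\bar\gamma)\ode+\lambda\delta .
\end{equation}
Applying the first to $\gamma$ gives $\delta\phi=0$. So $\phi$ is constant on each null
hypersurface, and then so is $\Delta\phi$.

We now have $S_{0'}=0$ and $S_{1'}=Tx^3$, and (\ref{B2}) gives $\delta T=-2\bar\phi$. Put
$t=\ode T$ and $\dot T=\tho'T=\Delta T+(3\gamma+\bar\gamma)T$. Then
\[
M_{B'0'}=0,\qquad M_{0'1'}=tx^4,\qquad M_{1'1'}=-2\bar\phi x^3+\dot Tx^4,\qquad
NP_0=2\gamma x^4\bar x ,
\]
and (\ref{I}) reduces to
\begin{align*}
I_1&=-16(|\mu|^2+|\lambda|^2)x^4\bar x^4,& I_2&=|T|^2x^4\bar x^4,\\
I_3&=-2\gamma\bar Tx^4\bar x^4,& I_4&=-tx^4\bar x^3+2\bar\phi x^3\bar x^4-\dot Tx^4\bar x^4,\\
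J&=4tx^4\bar x^3,& I_6&=-2\phi x^4\bar x^3-2\bar\phi x^3\bar x^4+\Phi_{22}x^4\bar x^4 .
\end{align*}
The equation $V_{43}=0$ is $(3+4b)t+6\phi=0$, so $t$ and $\Delta t$ are also constant on each
hypersurface. The equation $V_{44}=0$ is
\begin{equation}\label{E}
4(1+b)(|\mu|^2+|\lambda|^2)+(4+2b)|T|^2+4b\re(\gamma\bar T)+2\re\dot T+2\Phi_{22}=0 .
\end{equation}

We apply $\delta\ode$ to (\ref{E}). All its terms are handled by the following table, which
comes from (\ref{R6}) and $4\mu=T-2\gamma$.
\[
\begin{array}{c|cccc}
 &\gamma&T&\mu&\lambda\\ \hline
\delta&\bar\phi&-2\bar\phi&-\bar\phi&\phi+\frac14(t-6)\\[2pt]
\ode&1&t&\frac14(t-2)&\ode\lambda
\end{array}
\]
The first row is constant on each hypersurface. So these four functions and their conjugates
are annihilated by $\delta\ode$, and any two of them satisfy
$\delta\ode(\eta\bar\zeta)=\delta\eta\,\overline{\delta\zeta}+\ode\eta\,\overline{\ode\zeta}$.
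Moreover (\ref{C6}) gives $D\dot T=0$ and
\[
\ode\dot T=\Delta t+(\bar\mu+4\gamma)t-2\bar\phi\lambda+(3+\phi)T .
\]
From these formulas and (\ref{B6}) we find
\begin{align*}
4\,\delta\ode(|\mu|^2+|\lambda|^2)&=4|\ode\lambda|^2+\tfrac12|t|^2+8|\phi|^2+10
      +\re(2t\bar\phi-4t-12\phi),\\
\delta\ode|T|^2&=|t|^2+4|\phi|^2,\\
\delta\ode\re(\gamma\bar T)&=\re t-2|\phi|^2,\\
\delta\ode\re\dot T&=\tfrac14|t|^2-4|\phi|^2+\re(\tfrac72t\bar\phi-\tfrac12t-3\phi),\\
\delta\ode\Phi_{22}&=4|\phi|^2+\re(t\bar\phi-2\phi).
\end{align*}
Thus (\ref{E}) implies $4(1+b)|\ode\lambda|^2+Q_0+bQ_1=0$, where
\begin{align*}
Q_0&=5|t|^2+24|\phi|^2+10+\re(11t\bar\phi-5t-22\phi)\\
   &=\tfrac52|t+2\phi-1|^2+\tfrac12|t+\phi|^2+6|\phi-1|^2+2|t|^2+\tfrac{15}2|\phi|^2+\tfrac32,\\
Q_1&=\tfrac52|t|^2+8|\phi|^2+10+\re(2t\bar\phi-12\phi)\\
   &=|t+\phi|^2+|2\phi-3|^2+\tfrac32|t|^2+3|\phi|^2+1 .
\end{align*}
Both are strictly positive. This contradiction proves Theorem 1. \hfill$\Box$

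\section{Conclusions}

Conditions III and V are by themselves enough to exclude Petrov type III. Neither the
five-index nor the six-index condition is needed, and no computer algebra is involved. The
field equation enters only through the inequality $0<k_2<4k_1$, which is why the Weyl, Maxwell
and scalar cases have the same proof.

The components of Step 3 can be compared with the earlier machine computations. In the dyad
$\psi=-1$ one has $f=-2\beta$, $Y=-2\alpha$ and $X=-2(\alpha+2\pi)$. Equations (\ref{C}) and
(\ref{D}) then agree with the corresponding components of condition V in \cite{MS} for $b=4$
and in \cite{CMS} for $b=\frac12$, once $D\mu$ is eliminated from those components.

\begin{thebibliography}{99}\small

\bibitem{AW} {\sc M. Alvarez} and {\sc V. W\"unsch}, Zur G\"ultigkeit des huygensschen Prinzips
bei der Weyl-Gleichung und den homogenen Maxwellschen Gleichungen f\"ur Metriken vom Petrov-Typ
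N, {\sl Wiss. Z. P\"ad. Hochsch. Erfurt/M\"uhlhausen, Math.-Naturwiss.} {\bf 27}, 1991,
pp.~77--91.

\bibitem{CM86} {\sc J. Carminati} and {\sc R. G. McLenaghan}, An explicit determination of the
Petrov type N space-times on which the conformally invariant scalar wave equation satisfies
Huygens' principle, {\sl Ann. Inst. Henri Poincar\'e, Phys. Th\'eor.} {\bf 44}, 1986,
pp.~115--153.

\bibitem{CM87} {\sc J. Carminati} and {\sc R. G. McLenaghan}, An explicit determination of the
space-times on which the conformally invariant scalar wave equation satisfies Huygens'
principle. Part II: Petrov type D space-times, {\sl Ann. Inst. Henri Poincar\'e, Phys.
Th\'eor.} {\bf 47}, 1987, pp.~337--354.

\bibitem{CM88} {\sc J. Carminati} and {\sc R. G. McLenaghan}, An explicit determination of the
space-times on which the conformally invariant scalar wave equation satisfies Huygens'
principle. Part III: Petrov type III space-times, {\sl Ann. Inst. Henri Poincar\'e, Phys.
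Th\'eor.} {\bf 48}, 1988, pp.~77--96.

\bibitem{CMS} {\sc S. R. Czapor, R. G. McLenaghan} and {\sc F. D. Sasse}, Complete solution of
Hadamard's problem for the scalar wave equation on Petrov type III space-times, {\sl Ann. Inst.
Henri Poincar\'e, Phys. Th\'eor.} {\bf 71}, 1999, pp.~595--620; arXiv:math-ph/0504059.

\bibitem{GHP} {\sc R. Geroch, A. Held} and {\sc R. Penrose}, A space-time calculus based on
pairs of null directions, {\sl J. Math. Phys.} {\bf 14}, 1973, pp.~874--881.

\bibitem{G52} {\sc P. G\"unther}, Zur G\"ultigkeit des huygensschen Prinzips bei partiellen
Differentialgleichungen vom normalen hyperbolischen Typus, {\sl S.-B. S\"achs. Akad. Wiss.
Leipzig, Math.-Natur. Kl.} {\bf 100}, 1952, pp.~1--43.

\bibitem{G65} {\sc P. G\"unther}, Ein Beispiel einer nichttrivialen huygensschen
Differentialgleichung mit vier unabh\"angigen Variablen, {\sl Arch. Rational Mech. Anal.}
{\bf 18}, 1965, pp.~103--106.

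\bibitem{GW} {\sc P. G\"unther} and {\sc V. W\"unsch}, Maxwellsche Gleichungen und huygenssches
Prinzip I, {\sl Math. Nachr.} {\bf 63}, 1974, pp.~97--121.

\bibitem{Had} {\sc J. Hadamard}, {\sl Lectures on Cauchy's Problem in Linear Partial
Differential Equations}, Yale University Press, New Haven, 1923.

\bibitem{Ku} {\sc H. P. K\"unzle}, Maxwell fields satisfying Huygens' principle, {\sl Proc.
Cambridge Philos. Soc.} {\bf 64}, 1968, pp.~779--785.

\bibitem{MS} {\sc R. G. McLenaghan} and {\sc F. D. Sasse}, Nonexistence of Petrov type III
space-times on which Weyl's neutrino equation or Maxwell's equations satisfy Huygens'
principle, {\sl Ann. Inst. Henri Poincar\'e, Phys. Th\'eor.} {\bf 65}, 1996, pp.~253--271;
arXiv:math-ph/0504040.

\bibitem{MW} {\sc R. G. McLenaghan} and {\sc T. G. C. Williams}, An explicit determination of
the Petrov type D space-times on which Weyl's neutrino equation and Maxwell's equations satisfy
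Huygens' principle, {\sl Ann. Inst. Henri Poincar\'e, Phys. Th\'eor.} {\bf 53}, 1990,
pp.~217--223.

\bibitem{NP} {\sc E. Newman} and {\sc R. Penrose}, An approach to gravitational radiation by a
method of spin coefficients, {\sl J. Math. Phys.} {\bf 3}, 1962, pp.~566--578.

\bibitem{PR} {\sc R. Penrose} and {\sc W. Rindler}, {\sl Spinors and Space-Time}, Vol.~1,
Cambridge University Press, Cambridge, 1984.

\bibitem{Sa} {\sc F. D. Sasse}, {\sl Huygens' Principle for Relativistic Wave Equations in
Petrov Type III Space-Times}, Ph.D. Thesis, University of Waterloo, 1997.

\bibitem{W70} {\sc V. W\"unsch}, \"Uber selbstadjungierte Huygenssche Differentialgleichungen
mit vier unabh\"angigen Variablen, {\sl Math. Nachr.} {\bf 47}, 1970, pp.~131--154.

\bibitem{W78} {\sc V. W\"unsch}, Cauchy-Problem und huygenssches Prinzip bei einigen Klassen
spinorieller Feldgleichungen I, {\sl Beitr. zur Analysis} {\bf 12}, 1978, pp.~47--76.

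\bibitem{W79} {\sc V. W\"unsch}, Cauchy-Problem und huygenssches Prinzip bei einigen Klassen
spinorieller Feldgleichungen II, {\sl Beitr. zur Analysis} {\bf 13}, 1979, pp.~147--177.

\bibitem{W89} {\sc V. W\"unsch}, Huygens' principle on Petrov type D space-times, {\sl Ann.
Physik} {\bf 46}, 1989, pp.~593--597.

\end{thebibliography}
\end{document}
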